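\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\psl}{\mathrm{PSL}(2,\rr)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Global extension and uniformization\\ over quaternionic slice domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

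\begin{document}
\maketitle

\begin{abstract}
A slice regular function on a quaternionic slice domain extends to symmetric slice domains locally, but in general not globally. We prove that global extension holds on every slice domain after a change of variable. The change is a slice preserving covering, unique up to a real M\"obius transformation, and it turns the slice regular functions into the automorphic functions on a symmetric slice domain. A bijective change of variable exists exactly when a certain genus vanishes. This genus is at most the first Betti number of the domain, and the bound is sharp. We also obtain a Riemann Mapping Theorem without symmetry assumptions and a complete description of the zero sets.
\end{abstract}

\section{Introduction}

Slice regular functions of a quaternionic variable were introduced by Gentili and Struppa~\cite{GSt}. They are best understood on symmetric slice domains, where they correspond to holomorphic stem functions of a complex variable~\cite{CGSS,GP}. The Extension Theorem stated in~\cite{CGSS} would have reduced every slice domain to its symmetric completion, but Dou and Ren~\cite{DR} found a counterexample. Gentili and Stoppato then proved a Local Extension Theorem~\cite{GSlocal}. In~\cite{GS} they built on it a function theory over arbitrary slice domains, and they strengthened it to give extensions near a compact piece of one half-slice.

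Ghiloni and Stoppato~\cite{GhS} later obtained extensions near a whole half-slice, on the larger class of speared domains. They also obtained global extensions under an additional hypothesis, namely on hinged domains. Other approaches enlarge the class of admissible domains, to Riemann slice-domains in~\cite{DR} and to slice-open sets in~\cite{DRS,DJRS}.

We prove a global theorem that needs no additional hypothesis and stays within $\hh$. For every slice domain $\Omega$ there are a domain $\Lambda$, with symmetric completion $N=\hh\setminus E$ for some closed $E\subsetneq\rr$, and a slice preserving regular covering $P:\Lambda\to\Omega$ such that
\[f\circ P\ \text{ extends to }N\ \text{ for every slice regular }f:\Omega\to\hh\,.\]
The extensions are exactly the slice regular functions on $N$ that are invariant under a group $\Gamma$ of real M\"obius transformations (Theorem~\ref{thm:global}). The local extensions of~\cite{GS,GhS} are thus branches of a single function. The group $\Gamma$ is a free quotient of $\pi_1(\Omega)$. Hence, on a simply connected slice domain, the Extension Theorem is true after a bijective change of variable. For the counterexample of Dou and Ren, one such change is $q\mapsto\arctan(q/2)$.

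One would like a bijective change of variable on every slice domain. We show that this is false and determine the obstruction, which is a genus. When the genus is positive, the algebra of slice regular functions is not even isomorphic to that of a symmetric slice domain. This already happens for a slice domain with fundamental group $\zz$.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:stem} attaches a Riemann surface to $\Omega$, and Section~\ref{sec:global} proves the Global Extension Theorem. Section~\ref{sec:bijective} treats bijective changes of variable and the sharp bound on the genus. Section~\ref{sec:series} contains global power series expansions and the Riemann Mapping Theorem. Section~\ref{sec:zeros} completes the study of zeros in~\cite{GS} to a necessary and sufficient description.

\section{Preliminaries}\label{sec:prelim}

Let $\s$ be the sphere of imaginary units of $\hh$ and let $\bb$ be the open unit ball. For $J\in\s$ and $T\subseteq\hh$, we set $L_J:=\rr+J\rr$, $L_J^+:=\{x+yJ:y>0\}$, $T_J:=T\cap L_J$ and $T_J^+:=T\cap L_J^+$. The \emph{symmetric completion} of $T$ is the union of the spheres $x+y\s$ that meet $T$, and $T$ is \emph{symmetric} if it equals its completion.

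We write $\cc=\rr+\iota\rr$ and $\hh_\cc=\hh+\iota\hh$, where $\iota$ commutes with all quaternions, and we let $\cc^+$ be the open upper half-plane. For $w=b+\iota c\in\hh_\cc$ and $J\in\s$, we set
\[\bar w:=b-\iota c\,,\qquad w^J:=b+Jc\,.\]
For $V\subseteq\cc$ and $T\subseteq\s$, we set $V^T:=\{z^J:z\in V,\,J\in T\}$.

\begin{definition}
A function $f:\Omega\to\hh$ on a domain $\Omega\subseteq\hh$ is \emph{slice regular} if, for all $J\in\s$, its restriction to $\Omega_J$ is $C^1$ and $(\partial_x+J\partial_y)f(x+yJ)=0$. It is \emph{slice preserving} if $f(\Omega_J)\subseteq L_J$ for all $J$. The domain $\Omega$ is a \emph{slice domain} if it meets $\rr$ and every $\Omega_J$ is connected.
\end{definition}

The symmetric slice domains are the sets $D^\s$, where $D\subseteq\cc$ is a conjugation-invariant domain. On a ball centered at $x_0\in\rr$, the slice regular functions are the convergent series $\sum_n(q-x_0)^na_n$ with $a_n\in\hh$, see~\cite{GSt}. The result that we improve is~\cite[Theorem 11.4]{GS}.

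\begin{theorem}[Local Extension, Gentili--Stoppato]\label{thm:local}
Let $f$ be slice regular on a slice domain $\Omega$ and let $J_0\in\s$. Let $\mathcal C$ be a symmetric, compact, path-connected set with $\emptyset\neq\mathcal C_{J_0}^+\subset\Omega$, such that $\mathcal C\cap\rr$ is empty or a closed interval in $\Omega$. Then $f$ agrees with a slice regular function defined on a symmetric slice domain, in a slice domain that includes the closure of $\mathcal C_J^+$ for all $J$ near $J_0$.
\end{theorem}

For any domain $\Omega$ that meets $\rr$, let $\R(\Omega)$ denote the set of \emph{real analytic} slice regular functions on $\Omega$. If $\Omega$ is a slice domain, then \emph{every} slice regular function belongs to $\R(\Omega)$, by~\cite[Corollary 2.13]{GS}. The same is true on speared domains, by~\cite[Corollary 4.13]{GhS}. From now on, $\Omega$ is an arbitrary domain that meets $\rr$, unless we say otherwise. We write $b_1(\Omega):=\dim H_1(\Omega;\qq)$.

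We will use the uniformization theorem and the following facts about a noncompact Riemann surface $X$, for which we refer to~\cite[Chapter 3]{Forster}. The algebra $\OO(X)$ of holomorphic functions separates points; $H^1(X,\OO)=0$; every effective divisor is the divisor of a holomorphic function; and Runge's theorem holds on each compact set whose complement has no relatively compact component.

\section{The stem surface}\label{sec:stem}

In this section we construct the surface on which the stem functions of $\Omega$ live. The construction is modelled on the equivalence relation of~\cite[Section 5]{GhS} and on the Riemann domain attached in~\cite{DJRS} to a $2$-path-symmetric set. We give full proofs, since we need a version that is valid for all domains meeting $\rr$. Set
\[W=W_\Omega:=\{(z,J)\in\cc\times\s:z^J\in\Omega\}\,,\qquad\tau(z,J):=(\bar z,-J)\,.\]
The part of $W$ with $\im z>0$ is homeomorphic to the connected set $\Omega\setminus\rr$. Since $W$ is $\tau$-invariant and $\Omega$ meets $\rr$, it follows that $W$ is connected. The map $(z,J)\mapsto z^J$ from $\cc\times\s$ to $\hh$ is proper and onto. Therefore, an open $\tau$-invariant set that includes each sphere $\{x\}\times\s$ ($x\in\rr$) which it meets equals $W_\Lambda$ for an open set $\Lambda\subseteq\hh$.

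\begin{definition}
Let $\sim$ be the smallest equivalence relation on $W$ with the following properties.
\begin{enumerate}
\item[(a)] If $J,K$ lie in one connected component of $\{L\in\s:(z,L)\in W\}$, then $(z,J)\sim(z,K)$.
\item[(b)] If $\Delta$ is an open disk with $\Delta\times\{J,K\}\subseteq W$ and if $(z,J)\sim(z,K)$ for one $z\in\Delta$, then the same holds for all $z\in\Delta$.
\end{enumerate}
The \emph{stem surface} of $\Omega$ is $X=X_\Omega:=W/\!\sim$. We denote the class of $(z,J)$ by $[z,J]$ and the quotient map by $\kappa$. Equivalent pairs have the same first entry, so we may define $\zeta:X\to\cc$ by $\zeta([z,J]):=z$.
\end{definition}

We call a map from $W$ to a complex manifold \emph{admissible} if it is locally a holomorphic function of $z$ alone.

\begin{lemma}\label{lem:surface}
\begin{enumerate}
\item $X$ is a connected noncompact Riemann surface and $\zeta$ is a local biholomorphism.
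\item $\tau$ induces an antiholomorphic involution $\sigma$ of $X$. Its fixed set is $\zeta^{-1}(\rr)$, which $\zeta$ maps homeomorphically onto $\Omega\cap\rr$.
\item Every admissible map is the composition of $\kappa$ with a unique holomorphic map defined on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a \emph{box} a product $\Delta\times T\subseteq W$ of an open disk and an open spherical cap. Suppose that $(z,J)\in\Delta\times T$ and $(z,K)\sim(z,J)$. Choose a box $\Delta'\times T'$ around $(z,K)$ with $\Delta'\subseteq\Delta$. By (a) and (b), each $(w,K')\in\Delta'\times T'$ is equivalent to $(w,J)$. Thus $\kappa$ is open, and $\zeta$ maps $\kappa(\Delta\times T)$ homeomorphically onto $\Delta$. If $[z,J]\neq[z,K]$, then boxes around $(z,J)$ and $(z,K)$ over a common disk have disjoint images, by (a) and (b). Hence $X$ is Hausdorff. It is connected because $W$ is, and it is noncompact because $\zeta$ is not constant.

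The map $\tau$ preserves $\sim$ by minimality, and $\zeta\circ\sigma=\bar\zeta$. For $x\in\Omega\cap\rr$, the set $\{x\}\times\s$ is a single class. This gives the second statement.

Finally, let $h$ be admissible. Declare $(z,J)$ and $(z,K)$ to be related if $h(\cdot,J)$ and $h(\cdot,K)$ have the same germ at $z$. This equivalence relation satisfies (a), and it satisfies (b) by the identity theorem. Therefore $h$ is constant on the classes of $\sim$.
\end{proof}

It follows that
\[Y:=\zeta^{-1}(\cc^+\cup\rr)\]
is a bordered surface, with border $\partial Y\simeq\Omega\cap\rr$, and that $X$ is its double. The interior of $Y$ is a continuous image of $\Omega\setminus\rr$, so $Y$ is connected. If $\Omega=D^\s$ is a symmetric slice domain, then $X=D$.

A \emph{stem function} is a holomorphic map $F:X\to\hh_\cc$ with $F\circ\sigma=\bar F$.

\begin{proposition}\label{prop:stem}
The formula
\begin{equation}\label{eq:stem}
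f(z^J)=F([z,J])^J
\end{equation}
defines a bijection between stem functions $F$ and functions $f\in\R(\Omega)$. The function $f$ is slice preserving if and only if $F$ is $\cc$-valued.
\end{proposition}

\begin{proof}
For a stem function $F$, formula~\eqref{eq:stem} is well posed and defines a slice regular $f$. It is real analytic off $\rr$, where $(z,J)$ are analytic coordinates, and it is the sum of a power series near each real point. The values of $f$ on $\Omega\cap\rr$ are those of $F$ on $\partial Y$, so they determine $F$. They are real if $f$ is slice preserving, and in that case $F$ is $\cc$-valued. The converse is clear from~\eqref{eq:stem}.

Now take $f\in\R(\Omega)$ and consider the real analytic function $g(z,J):=f(z^J)$ on $W$. For an orthonormal basis $v_1,v_2$ of $T_J\s\subset\hh$, set
\[c:=-\tfrac12\left(v_1\,\partial_{v_1}g+v_2\,\partial_{v_2}g\right),\qquad b:=g-Jc\,,\qquad h:=b+\iota c\,.\]
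The definition of $c$ does not depend on the basis, so $h$ is real analytic on $W$. Near a real point $x_0$ we have $f(q)=\sum(q-x_0)^na_n$. Writing $\sum(z-x_0)^na_n=b_0(z)+\iota c_0(z)$, we get $g=b_0+Jc_0$ and $\partial_vg=vc_0$, whence $h=b_0+\iota c_0$ near $\{x_0\}\times\s$. The identities $d_Jh=0$, $\partial h/\partial\bar z=0$ and $h\circ\tau=\bar h$ thus hold on an open set, and therefore on the connected manifold $W$. So $h$ is admissible, and Lemma~\ref{lem:surface} provides a stem function $F$ with $h=F\circ\kappa$.
\end{proof}

We make $\R(\Omega)$ a real algebra by multiplying stem functions pointwise. On a slice domain, this is the regular product $*$ of~\cite[Definition 4.1]{GS}, because $b$ and $c/\im z$ are the spherical value and the spherical derivative of $f$. Note that every $u\in\OO(X)$ is uniquely of the form $u_1+\iota u_2$, where $u_1,u_2$ are $\cc$-valued stem functions. On a symmetric slice domain, we denote a slice preserving function and its stem function by the same letter. In particular, $\gamma(z^J)=\gamma(z)^J$ for a real M\"obius transformation $\gamma$.

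The next lemma links the topology of $\Omega$ to that of $X$. Its first part is the analog of a known property of envelopes of holomorphy, see~\cite{Kerner,Royden}.

\begin{lemma}\label{lem:pullback}
\begin{enumerate}
\item The homomorphism $\kappa_*:\pi_1(W)\to\pi_1(X)$ is onto.
\item Let $D\subseteq\cc$ be a conjugation-invariant domain and let $p:D\to X$ be a holomorphic covering with $p(\bar z)=\sigma(p(z))$. Set $P:=\zeta\circ p$ and
\[W^p:=\{(z,J)\in D\times\s:(P(z),J)\in W,\ [P(z),J]=p(z)\}\,.\]
Then $W^p=W_\Lambda$ for a domain $\Lambda\supset D\cap\rr$ with symmetric completion $D^\s$. Moreover, the map $\Pi:W^p\to W$, $(z,J)\mapsto(P(z),J)$, is a covering.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X'\to X$ be the connected covering that corresponds to the image of $\kappa_*$. Then $\kappa$ lifts to a map $W\to X'$, which is admissible. By Lemma~\ref{lem:surface}, the lift factors through a section $X\to X'$. Hence the covering is trivial and $\kappa_*$ is onto.

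The continuous maps $(z,J)\mapsto[P(z),J]$ and $(z,J)\mapsto p(z)$ have the same composition with the local homeomorphism $\zeta$. So they agree on an open set, which is $W^p$. This set is $\tau$-invariant. It includes $(D\cap\rr)\times\s$, because $p$ maps real points to fixed points of $\sigma$ and $\zeta$ has at most one preimage of each real number. Thus $W^p=W_\Lambda$ for an open set $\Lambda$. Since $\kappa$ is onto, $W^p$ projects onto $D$, and the symmetric completion of $\Lambda$ is $D^\s$. Finally, $\Pi$ is by construction the pull-back of the covering $p$ by $\kappa$. By the first part, $W^p$ is connected, and so is $\Lambda$.
\end{proof}

\section{Global Extension Theorem}\label{sec:global}

We now describe the change of variable and prove our main result.

\begin{definition}\label{def:unif}
A \emph{uniformization} of $\Omega$ is a quadruple $(N,\Lambda,P,\Gamma)$ with the following properties.
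\begin{enumerate}
\item[(U1)] $N=\hh\setminus E$ for a closed set $E\subsetneq\rr$, and $\Lambda$ is a domain with symmetric completion $N$.
\item[(U2)] $\Gamma$ is a subgroup of $\psl$ that preserves $N$ and $\Lambda$ and acts freely and properly discontinuously on $N$.
\item[(U3)] $P\in\R(N)$ is $\Gamma$-invariant, it maps each $L_J^+$ into itself, and its stem function has no critical points. Moreover, $P(\Lambda)=\Omega$ and the fibers of $P_{|_\Lambda}$ are the orbits of $\Gamma$.
\item[(U4)] Every function in $\R(\Lambda)$ extends to a slice regular function on $N$.
\end{enumerate}
\end{definition}

By (U3), $P$ is slice preserving and it is a local real analytic diffeomorphism. Indeed, it reads $(z,J)\mapsto(P(z),J)$ off $\rr$, while its differential at a real point $x$ is multiplication by $P'(x)\in\rr\setminus\{0\}$. Thus $P:\Lambda\to\Omega$ is a regular covering with group $\Gamma$. In other words, $\Omega$ is a quotient of a domain on which the Extension Theorem holds.

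\begin{theorem}[Global Extension]\label{thm:global}
Let $\Omega$ be a slice domain or, more generally, any domain that meets $\rr$.
\begin{enumerate}
\item $\Omega$ has a uniformization $(N,\Lambda,P,\Gamma)$. Any other uniformization has the form $(\mu^{-1}(N),\mu^{-1}(\Lambda),P\circ\mu,\mu^{-1}\Gamma\mu)$ for some $\mu\in\psl$.
\item For each $f\in\R(\Omega)$, there is a unique slice regular $\widetilde f:N\to\hh$ such that
\[\widetilde f=f\circ P\quad\text{in }\Lambda\,.\]
The map $f\mapsto\widetilde f$ is an isomorphism from $\R(\Omega)$ onto the algebra of $\Gamma$-invariant slice regular functions on $N$.
\item $\Gamma$ is a free group and a quotient of $\pi_1(\Omega)$. In particular, if $b_1(\Omega)=0$, then $P:\Lambda\to\Omega$ is bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: a planar covering of $X$.} Let $\widehat Y\to Y$ be the universal covering and let $\Gamma$ be its deck group. Doubling along the borders, we get a regular covering $\widehat X\to X$ with the same group, and an involution $\widehat\sigma$ of $\widehat X$ above $\sigma$. The interior of $\widehat Y$ is simply connected, and $\zeta$ yields a nonconstant holomorphic map from it to $\cc^+$. Hence there is a biholomorphism $h$ from this interior onto the unit disk.

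Since $h$ is a homeomorphism, $|h|$ tends to $1$ at each border point. By the reflection principle, $h$ extends to a meromorphic function on $\widehat X$ with $h\circ\widehat\sigma=1/\bar h$. The extension is injective off the border and maps the border into the unit circle. It is an open map, so it is injective everywhere: two points with the same image would have disjoint neighborhoods whose images share a point off the circle. As $\widehat X$ is not compact, $h$ omits a point of the circle. After a M\"obius transformation, we can therefore identify $\widehat X$ with $D=\cc\setminus E$ for a closed $E\subsetneq\rr$, the interior of $\widehat Y$ with $\cc^+$, and $\widehat\sigma$ with conjugation.

We have obtained a covering $p:D\to X$ with $p(\bar z)=\sigma(p(z))$ and $p^{-1}(Y)=D\cap(\cc^+\cup\rr)$. Its deck transformations restrict to automorphisms of $\cc^+$, whence $\Gamma\subset\psl$. The group $\Gamma\simeq\pi_1(Y)$ is free because the interior of $Y$ is a noncompact surface.

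\emph{Step 2: properties (U1)--(U3).} Set $N:=D^\s$ and $P:=\zeta\circ p$, and let $\Lambda$ be given by Lemma~\ref{lem:pullback}. Then (U1) holds. The group $\Gamma$ preserves $W^p$ and acts freely and properly discontinuously on $D$, which gives (U2). The function $P$ is $\Gamma$-invariant, has no critical points and maps $\cc^+$ into $\cc^+$. The map $\Pi$ is onto and its fibers are the orbits of $\Gamma$. Since $P(z)$ is real only for real $z$, the same is true of $P:\Lambda\to\Omega$. This proves (U3).

The covering $\Lambda\to\Omega$ is connected and regular, so $\Gamma$ is a quotient of $\pi_1(\Omega)$. As $\Gamma$ is free, its rank is at most $b_1(\Omega)$. This proves statement 3.

\emph{Step 3: property (U4).} We show that the surjection $\zeta_\Lambda:X_\Lambda\to D$ is injective. By Lemma~\ref{lem:surface}, $\Gamma$ acts holomorphically on $X_\Lambda$ by $\gamma[z,J]_\Lambda:=[\gamma(z),J]_\Lambda$. The map $\zeta_\Lambda$ is equivariant. Hence this action is free and properly discontinuous, and $X_\Lambda/\Gamma$ is a Riemann surface. The map
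\[W\to X_\Lambda/\Gamma\,,\qquad\Pi(z,J)\mapsto\Gamma[z,J]_\Lambda\]
is well defined and admissible, so it factors through $X$. If $(z,J),(z,K)\in W^p$, then $[P(z),J]=p(z)=[P(z),K]$. It follows that $[z,J]_\Lambda=\gamma[z,K]_\Lambda$ for some $\gamma\in\Gamma$. Then $\gamma(z)=z$, whence $\gamma$ is the identity. Thus $X_\Lambda=D=X_N$, and (U4) follows from Proposition~\ref{prop:stem}.

\emph{Step 4: statement 2.} Let $F$ be the stem function of $f\in\R(\Omega)$, and let $\widetilde f\in\R(N)$ have stem function $F\circ p$. For $(z,J)\in W^p$,
\[\widetilde f(z^J)=F(p(z))^J=F([P(z),J])^J=f(P(z^J))\,.\]
The extension is unique by analyticity. The map $F\mapsto F\circ p$ is an isomorphism onto the algebra of $\Gamma$-invariant stem functions on $D$, and these are the stem functions of the $\Gamma$-invariant elements of $\R(N)$.

\emph{Step 5: uniqueness.} Let $(N',\Lambda',P',\Gamma')$ be a uniformization, with $N'=(D')^\s$. By (U4), every holomorphic function on $X_{\Lambda'}$ is a function of $\zeta_{\Lambda'}$. Since these functions separate points, $X_{\Lambda'}=D'$. By (U3), the map $\Pi':W_{\Lambda'}\to W$, $(z,J)\mapsto(P'(z),J)$, is a surjective local homeomorphism whose fibers are the orbits of $\Gamma'$.

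We apply Lemma~\ref{lem:surface} twice. First, $\kappa\circ\Pi'$ factors through a holomorphic map $p':D'\to X$. This map is $\Gamma'$-invariant, commutes with the involutions and has $\zeta\circ p'=P'$. Second, the map $W\to D'/\Gamma'$, $\Pi'(z,J)\mapsto\Gamma'z$, factors through $X$. The resulting maps between $D'/\Gamma'$ and $X$ are inverse to each other. So $p'$ is a covering with group $\Gamma'$, and it restricts to a universal covering $D'\cap(\cc^+\cup\rr)\to Y$.

Consequently, $p'=p\circ\mu$ on this set, where $\mu$ is a homeomorphism onto $D\cap(\cc^+\cup\rr)$ that restricts to an automorphism of $\cc^+$. Thus $\mu\in\psl$, $\mu(D')=D$, $P'=P\circ\mu$ and $\Gamma'=\mu^{-1}\Gamma\mu$. Finally, $W_{\Lambda'}\subseteq W^{p'}$. Both sets are $\Gamma'$-invariant and are mapped onto $W$ with the orbits as fibers, so they coincide. This means that $\Lambda'=\mu^{-1}(\Lambda)$.
\end{proof}

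\begin{remark}
The earlier extensions are branches of $\widetilde f$. Fix $J\in\s$ and let $M$ be the symmetric completion of $\Lambda_J^+\cup(\Lambda\cap\rr)$, which is open. By (U3), $P(M)$ is the symmetric completion of $\Omega_J^+\cup(\Omega\cap\rr)$, and the fibers of $P_{|_M}$ are the orbits of $\Gamma$. Hence $\widetilde f$ descends to a slice regular function on $P(M)$. This function agrees with $f$ in the neighborhood $P(M\cap\Lambda)$ of the closed half-slice $\Omega_J^+\cup(\Omega\cap\rr)$, as in the Semi-global Extension Theorem~\cite[Theorem 4.11]{GhS}. Shrinking the neighborhood by means of~\cite[Lemma 2.11]{GS}, one recovers Theorem~\ref{thm:local}.
\end{remark}

\section{Bijective changes of variable}\label{sec:bijective}

Here we decide when the covering of Theorem~\ref{thm:global} can be replaced by a bijection, allowing any symmetric slice domain in place of $N$.

\begin{definition}
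The \emph{genus} $g(\Omega)$ is the genus of $X_\Omega$, that is, half the rank of the intersection form on $H_1(X_\Omega;\qq)$.
\end{definition}

\begin{lemma}\label{lem:injective}
Let $\Phi:X\to\cc$ be an injective stem function and set $M:=\Phi(X)^\s$. The corresponding $\varphi\in\R(\Omega)$ is injective, the symmetric completion of $\varphi(\Omega)$ is $M$, and $g\mapsto g\circ\varphi$ is an isomorphism from $\R(M)$ onto $\R(\Omega)$.
\end{lemma}

\begin{proof}
By injectivity, $\Phi(\xi)$ is real only if $\sigma(\xi)=\xi$. So $\Phi$ maps the interior of $Y$ into a single open half-plane. If $\varphi(z^J)=\varphi(w^K)$ with $\im z,\im w\geq0$, it follows that $\Phi([z,J])=\Phi([w,K])$, whence $z=w$, and that $J=K$ unless $z$ is real. Thus $\varphi$ is injective. The other claims follow from the surjectivity of $\kappa$ and from Proposition~\ref{prop:stem}, since $g\circ\varphi$ has stem function $G\circ\Phi$ when $g$ has stem function $G$.
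\end{proof}

\begin{theorem}\label{thm:bijective}
The following conditions are equivalent.
\begin{enumerate}
\item $g(\Omega)=0$.
\item There is an injective slice preserving $\varphi\in\R(\Omega)$ such that the symmetric completion $M$ of $\varphi(\Omega)$ is a slice domain and each $f\in\R(\Omega)$ equals $g\circ\varphi$ for a unique $g\in\R(M)$.
\item The real algebra $\R(\Omega)$ is isomorphic to $\R(M)$ for some symmetric slice domain $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1. Fix $\xi_0\in\partial Y$ and the local coordinate $t:=\zeta-\zeta(\xi_0)$. Exhaust $X$ by $\sigma$-invariant, relatively compact, smoothly bounded domains $X_n\ni\xi_0$. Each $X_n$ is planar and finitely connected. So it has a unique conformal map $\Phi_n$ onto a horizontal slit domain with $\Phi_n=1/t+O(t)$ at $\xi_0$, see~\cite[Chapter III]{AS} and~\cite[Chapter V]{Goluzin}. Uniqueness gives $\Phi_n\circ\sigma=\overline{\Phi_n}$. By the compactness of normalized univalent functions, a subsequence converges to an injective meromorphic $\Phi$ on $X$ with $\Phi\circ\sigma=\bar\Phi$. The preimage of $\rr\cup\{\infty\}$ under $\Phi$ is $\partial Y$, which is not a circle. Hence $\Phi$ omits a point of $\rr\cup\{\infty\}$, which we move to $\infty$ by a real M\"obius transformation. Now Lemma~\ref{lem:injective} gives 2.

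Condition 2 implies 3, because $g\mapsto g\circ\varphi$ acts on stem functions by composition.

Assume 3, with $M=D^\s$. We follow the argument of Bers~\cite{Bers}; see~\cite{Nguyen} for a version over symmetric slice domains. The centers of the two algebras consist of the $\cc$-valued stem functions. Complexifying them, we get an isomorphism $\theta:\OO(D)\to\OO(X)$ of $\cc$-algebras. Let $\Phi:=\theta(z)$ and $\xi\in X$. Since $\theta(z-\Phi(\xi))$ vanishes at $\xi$, the function $z-\Phi(\xi)$ is not invertible, so $\Phi(\xi)\in D$. For $G\in\OO(D)$, the function $G-G(\Phi(\xi))$ is divisible by $z-\Phi(\xi)$, whence $\theta(G)(\xi)=G(\Phi(\xi))$. As $\theta$ is onto and $\OO(X)$ separates points, $\Phi$ is injective. Therefore $X$ is planar.
\end{proof}

The genus is controlled by the topology of $\Omega$ alone.

\begin{theorem}\label{thm:genus}
For every $\Omega$,
\[g(\Omega)\leq\operatorname{rank}\Gamma\leq b_1(\Omega)\,.\]
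If $\Omega\cap\rr$ is connected, then $g(\Omega)$ is even or infinite. In particular, the conditions of Theorem~\ref{thm:bijective} hold if $b_1(\Omega)=0$, or if $\Omega\cap\rr$ is connected and $b_1(\Omega)\leq1$.
\end{theorem}

\begin{proof}
The second inequality follows from Theorem~\ref{thm:global}. Split $H_1(X;\qq)=H^+\oplus H^-$ into the eigenspaces of $\sigma$. Since $\sigma$ reverses the orientation, both summands are isotropic for the intersection form. Hence the rank of the form is at most $2\dim H^+$. Moreover, $H^+\simeq H_1(X/\sigma;\qq)=H_1(Y;\qq)$ has dimension $\operatorname{rank}\Gamma$. This proves the first inequality.

If $\partial Y$ is an interval, the Mayer--Vietoris sequence shows that $H_1(X;\qq)$ is the orthogonal direct sum of $H_1(Y;\qq)$ and $H_1(\sigma(Y);\qq)$. So the genus of $X$ is twice that of $Y$.
\end{proof}

We now show that the bound is attained for every value of $b_1$, and that neither of the two sufficient conditions allows a larger Betti number.

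\begin{example}\label{ex:genus}
Consider the annuli
\[A:=\{9<|z|<11\}\,,\qquad A':=\{3<|z-10\iota|<4\}\subset\cc^+\,.\]
Their intersection has two components: $U$, where $\re z>0$, and $U'$, where $\re z<0$. Let $C$ be the closure of $U'$ in $A$. Set $T:=\{J\in\s:|J-i|<1\}$ and let $T^*$ be its closure, so that $T^*\cap(-T^*)=\emptyset$. Define
\[\Omega_1:=A^\s\setminus C^{T^*}\,,\qquad\Omega_2:=(A')^T\,,\qquad\Omega:=\Omega_1\cup\Omega_2\,.\]
Thus $\Omega$ is a spherical shell with a hole, together with a handle that passes through the hole. Up to conjugation, each slice of $\Omega$ is a copy of $A$, of $A\setminus C$, or of $(A\setminus C)\cup A'$. These sets are connected, so $\Omega$ is a slice domain.

The set $\Omega_1$ is homeomorphic to the product of an interval with the complement of a tame closed $3$-cell in $S^3$, so it is contractible. The intersection $\Omega_1\cap\Omega_2=U^T$ is contractible too, while $\Omega_2$ is homotopy equivalent to a circle. Hence $\pi_1(\Omega)\simeq\zz$.

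Let $X'$ be obtained from disjoint copies of $A$, of $A'$ and of the conjugate of $A'$, by gluing only along $U$ and its conjugate. It is Hausdorff, because we glue along whole components of the intersections. Sending $W_{\Omega_1}$ to the first copy and $W_{\Omega_2}$ to the other two defines an admissible map $W\to X'$, which factors through $X$. The circles
\[\{|z|=10\}\times\{j\}\,,\qquad\{|z-10\iota|=7/2\}\times\{i\}\]
lie in $W$, and their images in $X$ are simple closed curves. Their projections to $\cc$ cross transversally at one point $z_1\in U$ and at one point $z_2\in U'$. The curves meet above $z_1$, because $\{z_1\}\times\s\subset W$. They do not meet above $z_2$, because their images in $X'$ are distinct there. So their intersection number is $\pm1$, and
\[g(\Omega)=b_1(\Omega)=1\,.\]
By Theorem~\ref{thm:bijective}, $\R(\Omega)$ is not isomorphic to the algebra of any symmetric slice domain.

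For $n\geq2$, join the translates $\Omega+30m$ ($0\leq m<n$) by the balls of radius $5$ centered at $30m+15$ ($0\leq m<n-1$). Each ball meets the two adjacent translates in convex sets, away from their holes and handles. We get a slice domain with $b_1=n$. The same argument produces $n$ mutually disjoint pairs of curves with intersection number $\pm1$, so that $g=n$.

Finally, in the definition of $\Omega$, translate $A$, $A'$ and $C$ by $20\iota$ and add to $\Omega_1$ the ball $\{|q|<10\}$. Now $\pi_1(\Omega_1)\simeq\zz$, and we get a slice domain with connected real trace and $b_1=2$. The two translated circles show that its genus is positive, whence it equals $2$.
\end{example}

\section{Power series and Riemann Mapping Theorem}\label{sec:series}

The domain $\Lambda$ of Theorem~\ref{thm:global} need not be a slice domain, even when $\Omega$ is one. The next variant stays within the class of slice domains and represents each function on all of $\Omega$ by one power series.

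\begin{theorem}\label{thm:series}
Let $\Omega$ be a slice domain and let $x_0\in\Omega\cap\rr$. There exist $B\in\{\bb,\hh\}$, a slice domain $\Lambda_0$ with $0\in\Lambda_0\subseteq B$, and a slice preserving $Q\in\R(B)$ with $Q(0)=x_0$, such that:
\begin{enumerate}
\item $Q$ restricts to a surjective covering $(\Lambda_0)_J\to\Omega_J$ for each $J\in\s$;
\item for each slice regular $f:\Omega\to\hh$, there is a power series converging in $B$ such that $f(Q(q))=\sum_{n\geq0}q^na_n$ for all $q\in\Lambda_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p_0:D_0\to X$ be the universal covering, where $D_0$ is the unit disk or $\cc$. Normalize it so that $Q:=\zeta\circ p_0$ has $Q(0)=x_0$ and $Q'(0)>0$. The map $z\mapsto\sigma(p_0(\bar z))$ is a universal covering with the same value and derivative at $0$, so it equals $p_0$. Set $B:=D_0^\s$ and apply Lemma~\ref{lem:pullback} to $p_0$.

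For $J\in\s$, let $D_J$ be the component of $\{z:(z,J)\in W^{p_0}\}$ that includes the interval $D_0\cap\rr$, and let $W_0:=\bigcup_J D_J\times\{J\}$. This set is $\tau$-invariant. It is open, because a compact connected subset of $D_J$ containing $0$ lies in $D_K$ for all $K$ near $J$. Hence $W_0=W_{\Lambda_0}$ for a slice domain $\Lambda_0$. As $\Omega_J$ is connected, $\Pi$ restricts to a surjective covering of $D_J\times\{J\}$ over the copy of $\Omega_J$ in $W$. This proves 1.

If $F$ is the stem function of $f$, then $F\circ p_0$ is a stem function on $D_0$, so it equals $\sum z^na_n$ with $a_n\in\hh$. Statement 2 follows as in Step 4 of the proof of Theorem~\ref{thm:global}.
\end{proof}

For symmetric slice domains, the next result is due to Gal, Gonz\'alez-Cervantes and Sabadini~\cite{GGS}; see also~\cite[Corollary 3.2.7]{CSS}.

\begin{corollary}[Riemann Mapping]\label{cor:riemann}
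Let $\Omega$ be a slice domain and let $x_0\in\Omega\cap\rr$. Suppose that all slices $\Omega_J$ are simply connected, or that $\Omega\cap\rr$ is connected and $b_1(\Omega)=0$. Suppose also that some slice regular function on $\Omega$ does not extend to $\hh$. Then there is a unique slice preserving regular $\varphi:\Omega\to\bb$, with $\varphi(x_0)=0$ and $\varphi'(x_0)>0$, such that the slice regular functions on $\Omega$ are exactly the sums
\[f(q)=\sum_{n\geq0}\varphi(q)^na_n\,,\qquad a_n\in\hh\,,\quad\limsup_{n\to\infty}|a_n|^{1/n}\leq1\,.\]
The map $\varphi$ is injective and the symmetric completion of $\varphi(\Omega)$ is $\bb$.
\end{corollary}

\begin{proof}
We first show that $X$ is simply connected. Under the first hypothesis, the coverings in Theorem~\ref{thm:series} are bijective, so $\Pi:W_0\to W$ is a homeomorphism. Thus $\kappa$ lifts to $D_0$, and $\pi_1(X)$ is trivial by Lemma~\ref{lem:pullback}. Under the second hypothesis, $\Gamma$ is trivial. Then $X\simeq\cc\setminus E$, where $\rr\setminus E$ is an interval, and this domain is starlike.

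Hence $p_0$ is bijective. If $D_0=\cc$, then $Q$ is an entire function that maps $\rr$ into $\rr$ and $\cc^+$ into $\cc^+$, so it is affine. In that case $\zeta:X\to\cc$ is bijective and every $f$ extends to $\hh$, which we have excluded. Therefore $D_0$ is the unit disk, and Lemma~\ref{lem:injective} applied to $\Phi:=p_0^{-1}$ gives $\varphi$.

Let $\Psi:X\to D_0$ be the stem function of another map with the stated properties. Every element of $\OO(X)$ has the form $G\circ\Psi$ with $G\in\OO(D_0)$. So $\Psi$ is injective. It is also onto: if it omitted $a\in D_0$, then $1/(\Psi-a)$ would not have that form. The normalization now forces $\Psi=\Phi$.
\end{proof}

\begin{example}
Consider the domain of Dou and Ren~\cite{DR}, in the form given in~\cite[Example 2.10]{GS}. For $t\in[0,1]$, let $\alpha_t$ be the union of the half-line $(-\infty,-2]+2\iota$ with the arc
\[\{-1+2\iota+\cos s+\iota(1-2t)\sin s:0\leq s\leq\pi\}\,.\]
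Fix $I\in\s$, set $t(J):=\min\{|J-I|,1\}$, and let $\Omega$ be the complement of $\bigcup_J(\alpha_{t(J)})^{\{J\}}$ in $\hh$. All slices are simply connected, so $X$ is simply connected. Since $\zeta$ omits $\pm2\iota$, the germ of $\arctan(\zeta/2)$ above $0$ continues to a stem function $\Phi$ on $X$, with $\zeta=2\tan\Phi$.

For $z\in\cc^+$, the set $\{J:(z,J)\in W\}$ is connected or empty unless $|z+1-2\iota|<1$. In the latter case it has two components. They are reached from $0$ by paths that together wind once around $2\iota$, so the two values of $\Phi$ differ by $\pi$. Hence $\Phi$ is injective. By Lemma~\ref{lem:injective}, every slice regular function on $\Omega$ has the form $g(\arctan(q/2))$, where $g$ is slice regular on a fixed symmetric slice domain.
\end{example}

\section{Zero sets}\label{sec:zeros}

By~\cite[Theorem 5.2 and Corollary 5.3]{GS}, the zero set of a slice regular $f\not\equiv0$ on a slice domain consists of isolated points and of isolated components of the sets $(x+y\s)\cap\Omega$. By~\cite[Theorem 8.6]{GS}, $f$ has a polynomial left factor near each such component. We now determine which configurations occur. For symmetric domains, see~\cite{GV,PV,BW}; as in~\cite{GV,BW}, we use an infinite product.

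Define $\rho:\Omega\to Y$ by $\rho(z^J):=[z,J]$ for $\im z\geq0$, and call its fibers \emph{clusters}. A cluster is a real point or a union of components of some $(x+y\s)\cap\Omega$. In terms of Theorem~\ref{thm:global}, the clusters are the sets $P(\Lambda\cap S)$, where $S=x+y\s\subset N$.

We identify $\hh_\cc$ with the algebra of complex $2\times2$ matrices, so that unit quaternions form $\mathrm{SU}(2)$. Each $I\in\s$ has eigenvalues $\pm\iota$, with orthogonal eigenlines. Let $\ell_I$ be the eigenline of $-\iota$. Then $I\mapsto\ell_I$ is a bijection from $\s$ to the set of lines in $\cc^2$. For $z_0\in\cc^+$, the matrix $z-z_0^I$ acts as $z-\bar z_0$ on $\ell_I$ and as $z-z_0$ on $\ell_I^\perp$. Consequently:
\begin{itemize}
\item[$(\ast)$] a holomorphic germ $G$ at $z_0$ has the form $(z-z_0^I)G_1$, with $G_1$ holomorphic, if and only if the image of $G(z_0)$ lies in $\ell_I$. In that case, the order of $\det G_1$ at $z_0$ is one less than that of $\det G$.
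\end{itemize}

\begin{theorem}\label{thm:weierstrass}
Let $\Xi$ be a closed discrete subset of $Y$. For each $\xi\in\Xi$, choose a polynomial $R_\xi(z)=(z-q_1)\cdots(z-q_n)$ with $n\geq1$ and $q_1,\ldots,q_n\in\{\zeta(\xi)\}^\s$, where $n$ and the $q_m$ depend on $\xi$. Then there is $f\in\R(\Omega)$ whose stem function $F$ is invertible at each point of $Y\setminus\Xi$ and satisfies
\[F=R_\xi(\zeta)\,G_\xi\]
near each $\xi\in\Xi$, with $G_\xi$ holomorphic and invertible. Conversely, every $f\in\R(\Omega)$ with $f\not\equiv0$ has this form.
\end{theorem}

\begin{proof}
List all the linear factors as pairs $(\xi_k,q_k)$, keeping the factors of each $R_\xi$ in their order. The sequence $\xi_k$ is finite or leaves every compact set.

We claim that there are $u_k\in\OO(X)$, each with a simple zero at $\xi_k$ and no other zero, such that $\sum|u_k-1|$ converges locally uniformly. Exhaust $X$ by smoothly bounded compact sets whose complements have no relatively compact components. It suffices to make $u_k$ arbitrarily close to $1$ on any such set $\mathcal K\not\ni\xi_k$. Take $v\in\OO(X)$ with divisor $\xi_k$. We have $H^2(X,\mathcal K;\zz)=0$, so $H^1(X;\zz)\to H^1(\mathcal K;\zz)$ is onto. Since $H^1(X,\OO)=0$, each class in $H^1(X;\zz)$ is represented by a zero-free holomorphic function. Hence $v=we^h$ near $\mathcal K$, where $w\in\OO(X)$ has no zeros and $h$ is holomorphic near $\mathcal K$. Approximating $h$ on $\mathcal K$ by $h_1\in\OO(X)$ and setting $u_k:=vw^{-1}e^{-h_1}$ proves the claim.

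Set $u_k^*:=\overline{u_k\circ\sigma}$. For units $K_k\in\s$ to be chosen, consider the stem functions
\[U_k:=u_k\,\frac{1-\iota K_k}2+u_k^*\,\frac{1+\iota K_k}2\,.\]
The matrix $U_k$ acts as $u_k^*$ on $\ell_{K_k}$ and as $u_k$ on its orthogonal line. Therefore $U_k$ is invertible at every point of $Y$ other than $\xi_k$, and its distance from $1$ in the operator norm is at most $|u_k-1|+|u_k^*-1|$. Whatever the choice of the $K_k$, the products $F_k:=U_1\cdots U_k$ converge locally uniformly to a stem function $F$. Near any given point, all sufficiently far tails of the product are invertible.

We choose $K_k$ inductively. Suppose that, near $\xi=\xi_k$, we have $F_{k-1}=R(\zeta)G$, where $G$ is invertible and $R$ is the product of the factors of $R_\xi$ already used. If $\xi\in\partial Y$, take any $K_k$: then $U_k$ is the product of the scalar $\zeta-q_k$ and an invertible germ. Otherwise, write $q_k=\zeta(\xi)^I$ and choose $K_k$ so that $G(\xi)\ell_{K_k}=\ell_I$. The image of $G(\xi)U_k(\xi)$ is then $\ell_I$, and $\det(GU_k)$ has a simple zero at $\xi$. By $(\ast)$, $GU_k=(\zeta-q_k)G_1$ with $G_1$ invertible. In both cases, $F_k=R(\zeta)(\zeta-q_k)G_1$ near $\xi$, with $G_1$ invertible. So $F$ has the required properties.

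Conversely, let $f\not\equiv0$. Then $\det F$ is not identically zero, because it equals $|f|^2$ on $\partial Y$. Its zeros in $Y$ thus form a closed discrete set. At a zero off $\partial Y$, the image of $F$ lies in some $\ell_I$ and we can apply $(\ast)$. At a zero $\xi\in\partial Y$, the value $F(\xi)$ is a quaternion of modulus $0$, and we can divide by $\zeta-\zeta(\xi)$. Each division lowers the order of the determinant, so we reach an invertible germ after finitely many steps.
\end{proof}

The points $q_m$ are not required to lie in $\Omega$. Thus the ``ghost'' zeros of~\cite{GS} can be prescribed as freely as the true ones.

\begin{corollary}
Let $\Omega$ be a slice domain. A set $Z\subsetneq\Omega$ is the zero set of a slice regular function on $\Omega$ if and only if $\rho(Z)$ is closed and discrete in $Y$, and each cluster is either included in $Z$ or meets $Z$ in at most one point.
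\end{corollary}

\begin{proof}
For $w\in\hh_\cc$ we have $(1-\iota J)w=(1-\iota J)w^J$, and the kernel of $1-\iota J$ is $\ell_J$. Hence $f(z^J)=0$ if and only if the image of $F([z,J])$ lies in $\ell_J$. So $f$ has no zero in the cluster $\rho^{-1}(\xi)$ if $F(\xi)$ is invertible, it has at most one if $F(\xi)$ has rank one, and it vanishes on the whole cluster if $F(\xi)=0$. The conditions are therefore necessary.

For sufficiency, apply Theorem~\ref{thm:weierstrass} with $\Xi:=\rho(Z)$. If $Z\cap\rho^{-1}(\xi)$ is a single point $q_0$, take $R_\xi(z):=z-q_0$. Otherwise, take $R_\xi(z):=(z-\zeta(\xi)^i)(z-\zeta(\xi)^{-i})$, which vanishes at $z=\zeta(\xi)$.
\end{proof}

\end{document}
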